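# The Busemann–Petty problem for arbitrary measures: the sharp order in every codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal C_{n,m}$ be the least constant such that $\mu(K)\le \mathcal C_{n,m}\,\mu(L)$ whenever $\mu$ has an even continuous positive density on $\mathbb R^n$, and every $m$-dimensional central section of the symmetric convex body $K$ has measure at most that of the corresponding section of the symmetric convex body $L$. We prove that $\mathcal C_{n,m}^{1/(n-m)}$ is of order $\sqrt m$, uniformly in $1\le m<n$. If $m\to\infty$ and $m/n\to0$, it is asymptotic to $\sqrt{2m/(\pi e)}$. The same statements hold for the largest Banach–Mazur distance from a symmetric convex body to the class of generalized intersection bodies.

## 1. Introduction

Throughout, $1\le m\le n-1$ and $k=n-m$. Convex bodies are origin-symmetric, and $\mathrm{Gr}_{n,m}$ is the set of $m$-dimensional subspaces of $\mathbb R^n$. For a density $f\ge0$ we write $\mu_f(A)=\int_Af$. For $H\in \mathrm{Gr}_{n,m}$, $\mu_f(A\cap H)$ is the integral of $f$ over $A\cap H$ with respect to Lebesgue measure on $H$. The letter $C$ denotes absolute constants.

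Let $\mathcal C_{n,m}$ be the least constant such that, for all convex bodies $K,L\subset\mathbb R^n$ and every even continuous $f>0$, the inequalities
$$\mu_f(K\cap H)\le\mu_f(L\cap H)\qquad\text{for all }H\in \mathrm{Gr}_{n,m}\tag{1}$$
imply $\mu_f(K)\le \mathcal C_{n,m}\,\mu_f(L)$. As usual in codimension $k$, the normalized quantity to study is $\mathcal C_{n,m}^{1/k}$.

### Previous results

* Zvavitch [Zv] proved that $\mathcal C_{n,n-1}=1$ if and only if $n\le4$.
* Koldobsky and Zvavitch proved $\mathcal C_{n,n-1}\le\sqrt n$ in [KZ1]. They recently proved $\mathcal C_{n,n-1}\ge c\sqrt n$ in [KZ2], using the random construction of Klartag and Livshyts [KL].
* Bourgain and Zhang [BZ] (see also [RZ]) showed that $\mathcal C_{n,m}>1$ for $m\ge4$, already for volume.
* Lin, Liu and Xiong [LLX] recently settled the cases $m=2,3$ affirmatively for volume. Their representation theorem gives $\mathcal C_{n,3}=1$. Applying [Zv] in three-dimensional subspaces then gives $\mathcal C_{n,2}=1$.
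* For general $m$, the best upper bound I know of is $\mathcal C_{n,m}^{1/k}\le\sqrt n$. It comes from John's theorem; see Galicer, Haddad and Singer [GHS] for a general form.

Thus the order was known at the two ends of the range of $m$. We determine it in the whole range.

### New results

**Theorem 1.** For all $1\le m<n$,
$$\sqrt{\frac m{\pi e}}\ \le\ \mathcal C_{n,m}^{1/k}\ \le\ C\sqrt m .$$

So the loss per unit of codimension is governed by the dimension of the sections, not by the ambient dimension. For $1\ll m\ll n$ we also find the exact asymptotic constant. Let $\omega_\ell$ be the volume of the Euclidean unit ball $B_2^\ell$, and put
$$v_\ell=2\omega_\ell^{-1/\ell},\qquad \eta=\frac mn\log\frac{en}m\in(0,1).$$

**Theorem 2.** For $2\le m\le n/4$,
$$e^{-\eta}\sqrt{\frac{2m}{\pi e}}\ \le\ \mathcal C_{n,m}^{1/k}\ \le\ e^{C\sqrt\eta}\,(1+v_{m-1}).$$
Consequently, if $m\to\infty$ and $m/n\to0$, then
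$$\mathcal C_{n,m}^{1/k}=(1+o(1))\sqrt{\frac{2m}{\pi e}}.$$

The failure of the exact comparison is exponential from $m=4$ onwards. Let $q(t)=\mathbb P(|\xi|\le t)$, where $\xi$ is a standard Gaussian variable.

**Theorem 3.** For every fixed $m\ge4$,
$$1<\frac{\sqrt{2m/(\pi e)}}{q(\sqrt m)}\le\liminf_{n\to\infty}\mathcal C_{n,m}^{1/n}\le\limsup_{n\to\infty}\mathcal C_{n,m}^{1/n}\le1+v_{m-1}.$$

The upper bounds remain valid when $L$ is any Borel set and $f\ge0$ is any locally bounded Borel function. The lower bounds already hold for smooth positive densities and smooth bodies $K,L$ arbitrarily close to the cube. For $k=1$ this gives a short deterministic proof of the lower bound of [KZ2], with an explicit constant.

These results have a geometric form. Write $\|\cdot\|_K$ for the norm of $K$, $\rho_K$ for its radial function, and $R\varphi(H)=\int_{S^{n-1}\cap H}\varphi$. Following Zhang [Zh], a symmetric star body $D$ is a *generalized $k$-intersection body*, written $D\in\mathcal{BP}_k^n$, if there is a finite positive measure $\sigma$ on $\mathrm{Gr}_{n,m}$ such that
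$$\int_{S^{n-1}}\rho_D^k\,\varphi=\int_{\mathrm{Gr}_{n,m}}R\varphi\,d\sigma\qquad\text{for all }\varphi\in C(S^{n-1}).\tag{2}$$
The Banach–Mazur distance from $K$ to this class is
$$d_m(K)=\inf\{\lambda\ge1:\ K\subset D\subset\lambda K\text{ for some }D\in\mathcal{BP}_k^n\}.$$

**Theorem 4.** We have $\mathcal C_{n,m}^{1/k}=\sup_Kd_m(K)$, where the supremum is over convex bodies in $\mathbb R^n$. In particular, every convex body is within distance $C\sqrt{n-k}$ of $\mathcal{BP}^n_k$, and the cube is at distance at least $\sqrt{(n-k)/(\pi e)}$.

The inequality $\le$ in the identity is known [KZ1, GHS], and the converse is a quantitative form of the duality in [Lu, Zh, Zv]. The main work lies in the two estimates for $d_m$.

The smaller *outer volume ratio* distance to $\mathcal{BP}_k^n$ behaves differently. It is at most $C\sqrt{n/k}$ times a power of $\log(en/k)$ by [KPZ]; see [H] for lower bounds. In particular it is bounded when $m\le n/2$, so it cannot give our lower bounds.

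### Tools

We use John's theorem, subadditivity of differential entropy, and Prékopa's theorem that marginals of log-concave functions are log-concave. We also use Anderson's inequality, which follows from Prékopa's theorem: $\nu(x+A)\le\nu(A)$ if $\nu$ has an even log-concave density and $A$ is a symmetric convex body. In addition we need three published results.

**Ball's cube slicing theorem [Ba].** For every $H\in\mathrm{Gr}_{n,m}$,
$$\operatorname{vol}_m\big([-\tfrac12,\tfrac12]^n\cap H\big)\le \Sigma:=\min\{2^{k/2},(n/m)^{m/2}\}.$$

**The Rogers–Brascamp–Lieb–Luttinger inequality [BLL].** Let $f_1,\dots,f_N\ge0$ be integrable on $\mathbb R^\ell$, and let $u_{ji}\in\mathbb R$. The integral
$$\int_{(\mathbb R^\ell)^n}\prod_{j=1}^Nf_j\Big(\sum_{i=1}^nu_{ji}a_i\Big)\,da_1\cdots da_n$$
does not decrease when every $f_j$ is replaced by its symmetric decreasing rearrangement.

**Pisier's regular ellipsoid [Pi, Chapter 7].** There is an absolute constant $c_0\ge1$ such that every convex body $K\subset\mathbb R^n$ admits a centered ellipsoid $\mathcal E$ with
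$$\max\{N(K,t\mathcal E),N(\mathcal E,tK)\}\le e^{c_0n/t}\qquad(t\ge1).$$
Here $N(A,B)$ is the least number of translates of $B$ that cover $A$.

## 2. Reduction to one body

For nonnegative Borel functions on $\mathbb R^n$, write $F\preceq G$ if $\int_HF\le\int_HG$ for all $H\in\mathrm{Gr}_{n,m}$. Let $\Lambda(K)$ be the least constant such that
$$F\preceq G\quad\Longrightarrow\quad\int_{\mathbb R^n}\|x\|_K^{-k}F(x)\,dx\le\Lambda(K)\int_{\mathbb R^n}\|x\|_K^{-k}G(x)\,dx.$$
Clearly $\Lambda(K)\ge1$, and $\Lambda$ is invariant under invertible linear maps.

Put $\widetilde F(\theta)=\frac12\int_{\mathbb R}|r|^{m-1}F(r\theta)\,dr$. Polar coordinates give
$$\int_HF=R\widetilde F(H),\qquad \int_{\mathbb R^n}\|x\|_K^{-k}F=\int_{S^{n-1}}\rho_K^k\widetilde F.\tag{3}$$
Let $\Lambda_c(K)$ be the least constant such that $\int\rho_K^k\varphi\le\Lambda_c(K)\int\rho_K^k\psi$ for all even continuous $\varphi,\psi\ge0$ on $S^{n-1}$ with $R\varphi\le R\psi$.

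**Lemma 5.** $\Lambda_c(K)=\Lambda(K)=d_m(K)^k$.

*Proof.* Every even continuous $\varphi\ge0$ equals $\widetilde F$ for $F(x)=m\varphi(x/|x|)\mathbf 1_{\{0<|x|\le1\}}$. Hence $\Lambda_c\le\Lambda$.

Let $K\subset D\subset\lambda K$ with $D\in\mathcal{BP}_k^n$. Identity (2) is an equality of measures, so it extends to nonnegative Borel functions. If $F\preceq G$, then (2) and (3) give
$$\int\rho_K^k\widetilde F\le\int\rho_D^k\widetilde F\le\int\rho_D^k\widetilde G\le\lambda^k\int\rho_K^k\widetilde G.$$
Hence $\Lambda\le d_m^k$.

Since $\Lambda_c\ge1$, it remains to show that $1<A<d_m(K)^k$ implies $A\le\Lambda_c(K)$. For $w\in C(\mathrm{Gr}_{n,m})$, let $R^*w$ be the dual Radon transform, defined by $\int\varphi\,R^*w=\int wR\varphi\,dH$. Up to a positive constant, $R^*w(\theta)$ is the average of $w$ over the subspaces containing $\theta$, so $R^*w$ is even and continuous.

In the space of even continuous functions on the sphere, the convex cone $\{R^*w:w\ge0\}$ is disjoint from the nonempty open convex set
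$$\mathcal O=\{g:\rho_K^k<g<A\rho_K^k\}.$$
Indeed, a common element would be $\rho_D^k$ for some $D\in\mathcal{BP}_k^n$, and would give $d_m(K)^k\le A$. By the Hahn–Banach theorem there is an even signed measure $\nu=\nu_+-\nu_-$ with
$$\int R^*w\,d\nu\le0<\int g\,d\nu\qquad(w\ge0,\ g\in\mathcal O).$$
Since $\nu\neq0$, taking $w=1$ shows that $\nu_-\ne0$. Since $\nu_+$ and $\nu_-$ are mutually singular, taking the infimum over $g$ gives
$$\int\rho_K^k\,d\nu_+\ge A\int\rho_K^k\,d\nu_-.$$

Convolve $\nu_+$ and $\nu_-$ with a nonnegative smooth approximate identity on $SO(n)$. This gives even continuous densities $\varphi_j,\psi_j\ge0$ converging weakly to $\nu_+,\nu_-$. The cone is rotation invariant, so $\int(\varphi_j-\psi_j)R^*w\le0$ for all $w\ge0$. That is, $R\varphi_j\le R\psi_j$. Applying the definition of $\Lambda_c$ and passing to the limit gives $\int\rho_K^k\,d\nu_+\le\Lambda_c(K)\int\rho_K^k\,d\nu_-$. Therefore $A\le\Lambda_c(K)$. ∎

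**Proposition 6.** $\mathcal C_{n,m}=\sup_K\Lambda(K)$.

*Proof.* Suppose (1) holds, where $L$ is any Borel set and $f\ge0$ is Borel and locally bounded. Subtracting the finite integrals over $K\cap L\cap H$ gives $f\mathbf 1_{K\setminus L}\preceq f\mathbf 1_{L\setminus K}$. Therefore
$$\mu_f(K\setminus L)\le\int_{K\setminus L}\|x\|_K^{-k}f\le\Lambda(K)\int_{L\setminus K}\|x\|_K^{-k}f\le\Lambda(K)\,\mu_f(L\setminus K).$$
Adding $\mu_f(K\cap L)$ gives $\mu_f(K)\le\Lambda(K)\mu_f(L)$.

For the converse, note that $\mathcal C_{n,m}\ge1$, and let $1\le A<\Lambda(K_0)$. By Lemma 5 there are even continuous $\varphi,\psi\ge0$ with $R\varphi\le R\psi$ and $\int\rho_{K_0}^k\varphi>A\int\rho_{K_0}^k\psi$. Since $A\ge1$, both inequalities persist when we subtract $\min(\varphi,\psi)$ from both functions.

Choose an even smooth $u<\varphi-\psi$ uniformly close to $\varphi-\psi$, and a smooth convex body $K$ of positive curvature close to $K_0$. If the approximations are close enough, then
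$$\max_HRu(H)<0,\qquad\int\rho_K^ku_+>A\int\rho_K^ku_-.$$
For small $\delta>0$, the function $\rho_L=\rho_K-\delta u$ is the radial function of a smooth convex body $L$, because positive curvature is stable under $C^2$-small perturbations. Put
$$f_0(x)=\delta^{-1}|x|^{1-m}\mathbf 1_{K\triangle L}(x).$$
In polar coordinates,
$$\mu_{f_0}(K\cap H)-\mu_{f_0}(L\cap H)=Ru(H).$$
Also $\mu_{f_0}(K)\to\int\rho_K^ku_+$ and $\mu_{f_0}(L)\to\int\rho_K^ku_-$ as $\delta\to0$. Fix a small $\delta$ with $\mu_{f_0}(K)>A\mu_{f_0}(L)$.

Let $f_\tau=\tau+f_0*\zeta_\tau$, where $\zeta_\tau$ is an even smooth probability density supported in $\tau B_2^n$ and $0<\tau<1$. These functions are even, smooth, positive and uniformly bounded. As $\tau\to0$, they converge to $f_0$ uniformly on compact sets disjoint from $\partial K\cup\partial L$.

Each ray meets the set where $|\|x\|_K-1|<a$ or $|\|x\|_L-1|<a$ in length $O(a)$, uniformly in its direction. Hence the radial integrals defining the measures of $K$, $L$ and their sections converge uniformly in the direction. For small $\tau$, therefore, $f_\tau$ satisfies (1) and $\mu_{f_\tau}(K)>A\mu_{f_\tau}(L)$. ∎

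## 3. The lower bound

**Proposition 7.** Let $Q=[-1,1]^n$. For $3\le m<n$,
$$\Lambda(Q)\ge\frac1\Sigma\Big(\frac{2m}{\pi e}\Big)^{k/2}\max\Big\{1,\ \sqrt{\frac mn}\;q(\sqrt m)^{-k}\Big\}.$$

*Proof.* Let $\gamma$ be the standard Gaussian density on $\mathbb R^n$ and put $\Psi=1-q$. Consider the probability density
$$G(x)=\frac{\gamma(x)}{n\Psi(\sqrt m)}\sum_{i=1}^n\mathbf 1_{\{|x_i|\ge\sqrt m\}}.$$

Fix $H\in\mathrm{Gr}_{n,m}$ and put $a_i=|P_He_i|^2$, where $P_H$ is the orthogonal projection onto $H$. Then $a_i\in[0,1]$ and $\sum a_i=m$. The $i$th coordinate of a standard Gaussian vector in $H$ has variance $a_i$. With the convention $\Psi(\infty)=0$, this gives
$$\int_HG=\frac{(2\pi)^{-k/2}}{\Psi(\sqrt m)}\cdot\frac1n\sum_{i=1}^n\Psi\big(\sqrt{m/a_i}\big).$$
The derivative of $a\mapsto\Psi(\sqrt{m/a})$ is a positive multiple of $a^{-3/2}e^{-m/(2a)}$, which increases on $(0,m/3]$. As $m\ge3$, this function of $a$ is convex on $[0,1]$. By Jensen's inequality, the average above is at least $\Psi(\sqrt n)$.

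Next,
$$te^{t^2/2}\Psi(t)=\sqrt{2/\pi}\int_0^\infty e^{-u-u^2/(2t^2)}\,du$$
increases in $t$. Comparing $t=\sqrt n$ with $t=\sqrt m$, we obtain
$$\int_HG\ge\alpha:=(2\pi e)^{-k/2}\sqrt{m/n}\qquad\text{for every }H.$$

By Ball's theorem, $F=(\alpha/\Sigma)\mathbf 1_{Q/2}$ satisfies $F\preceq G$. Since $\int_{Q/2}\|x\|_\infty^{-k}dx=2^kn/m$,
$$\int\|x\|_\infty^{-k}F=\frac1\Sigma\Big(\frac2{\pi e}\Big)^{k/2}\sqrt{\frac nm}.\tag{4}$$
On the support of $G$ we have $\|x\|_\infty\ge\sqrt m$. Hence
$$\int\|x\|_\infty^{-k}G\le m^{-k/2}.\tag{5}$$

We also need a second bound for this integral. Since $q(t)/t$ decreases,
$$t^{-k}\le m^{-k/2}q(\sqrt m)^kq(t)^{-k}\qquad(t\ge\sqrt m).$$
Under $\gamma$, the variable $q(\|x\|_\infty)$ is the maximum of $n$ independent uniform variables on $[0,1]$, so its moment of order $-k$ is $n/m$. Conditioning on $|x_i|\ge\sqrt m$ increases this maximum stochastically, and $G$ is a mixture of these conditional laws. Therefore
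$$\int\|x\|_\infty^{-k}G\le m^{-k/2}q(\sqrt m)^k\,\frac nm.\tag{6}$$
Dividing (4) by the bounds (5) and (6) proves the proposition. ∎

## 4. The upper bound

In this section $2\le m\le n/4$, $\ell=m-1$ and $\varepsilon=m/n$. Note that $\eta n=m+m\log(n/m)$.

**Proposition 8.** Every convex body $K\subset\mathbb R^n$ satisfies $\Lambda(K)^{1/k}\le e^{C\sqrt\eta}(1+v_\ell)$.

We average the section inequalities over a random subspace adapted to $K$. It is spanned by one uniform point of $K$ and the columns of a random $n\times\ell$ matrix $T$.

Call a random matrix $T$ *invariant* if $TU$ has the same law as $T$ for every $U\in O(\ell)$. In that case, with $Z=Te_1$, the vector $Ty$ has the same law as $|y|Z$. Similarly, a set $\Omega$ of matrices is invariant if $\Omega U=\Omega$ for every $U\in O(\ell)$.

### 4.1. Averaging over a random subspace

**Lemma 9.** Let $T$ be an invariant random $n\times\ell$ matrix with a density, let $Z=Te_1$, and let $\Omega$ be an invariant Borel set. Suppose that $v,b,s,\kappa>0$ satisfy:

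1. $\|Z\|_K\le v$ almost surely;
2. $\mathbb P(T\in\Omega,\ Z\in A)\le b^n|A|/|K|$ for every Borel set $A\subset\mathbb R^n$;
3. $\mathbb P(T\in\Omega,\ \|Z\|_K\le s)\ge\kappa$.

Then
$$\Lambda(K)\le\frac m\kappa\binom{n-1}{m-1}(bs)^{m-1}(1+bv)^k.$$

*Proof.* Let $X$ be uniform in $K$ and independent of $T$. For Borel $F\ge0$, put
$$I(F)=\mathbb E\Big[\mathbf 1_\Omega(T)\int_{\mathbb R}\int_{\mathbb R^\ell}F(tX+Ty)\,dy\,dt\Big].$$
Almost surely the $n\times m$ matrix $W=(X,T)$ has rank $m$. The inner integral then equals $\det(W^{\mathsf T}W)^{-1/2}\int_HF$, where $H$ is the range of $W$. So $F\preceq G$ implies $I(F)\le I(G)$.

Use polar coordinates in $y$, invariance, the symmetry of $X$, and Tonelli's theorem. They give $I(F)=2\ell\omega_\ell|K|^{-1}\int Fg$, where
$$g(x)=\int_0^\infty\!\!\int_0^\infty t^{-n}\,\mathbb P\big(T\in\Omega,\ \|x-rZ\|_K\le t\big)\,r^{\ell-1}\,dr\,dt.$$
The function $g$ is homogeneous of degree $-n+\ell+1=-k$. Consequently, if $0<a_-\le g\le a_+$ on $\partial K$, then $\Lambda(K)\le a_+/a_-$. Fix $x\in\partial K$.

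By hypothesis 3 and the triangle inequality, the probability in the integrand is at least $\kappa$ when $t\ge1+rs$. Thus
$$g(x)\ge\frac\kappa{\ell s^\ell}\int_1^\infty t^{-n}(t-1)^{m-1}dt=\frac{\kappa}{\ell s^\ell\,k\binom{n-1}{m-1}}=:a_-.$$

By hypothesis 1, the probability vanishes unless $t+vr\ge1$. By hypothesis 2, it is at most $\min\{1,(bt/r)^n\}$. Substitute $r=ut$ and integrate over $t\ge(1+vu)^{-1}$ to get
$$g(x)\le\frac1k\int_0^\infty u^{\ell-1}\min\{1,(b/u)^n\}(1+vu)^k\,du.$$
The integral over $u\le b$ is at most $(1+bv)^kb^\ell/\ell$. For $u\ge b$ we have $1+vu\le(1+bv)u/b$, so the remaining integral is at most
$$(1+bv)^kb^m\int_b^\infty u^{-2}du=(1+bv)^kb^\ell.$$
Hence $g(x)\le\frac m{k\ell}b^\ell(1+bv)^k=:a_+$. The ratio $a_+/a_-$ is the stated bound. ∎

### 4.2. The supply of matrices

Let $\|\cdot\|_{HS}$ be the Hilbert–Schmidt norm, and put
$$\mathcal D=\{T\in\mathbb R^{n\times\ell}:\ TB_2^\ell\subset v_\ell K\}.$$
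This is an invariant symmetric convex body in $\mathbb R^{n\times\ell}$. The next lemma is the source of the sharp constant. Rearrangement inequalities were applied to operator norms of random matrices by Paouris and Pivovarov [PP].

**Lemma 10.**
$$\int_{\mathcal D}e^{-\|T\|_{HS}^2/2}\,dT\ge\Big(\int_Ke^{-|x|^2/2}\,dx\Big)^\ell.$$

*Proof.* Let $a_1,\dots,a_n\in\mathbb R^\ell$ be the rows of $T$, and let $(u_j)$ be a dense sequence in the polar body $K^\circ$. All columns of $T$ lie in $K$ if and only if
$$\sum_iu_{ji}a_i\in[-1,1]^\ell\quad\text{for all }j.$$
Likewise, $T\in\mathcal D$ if and only if
$$\sum_iu_{ji}a_i\in v_\ell B_2^\ell\quad\text{for all }j.$$
The sets $[-1,1]^\ell$ and $v_\ell B_2^\ell$ have equal volume, and $e^{-|a|^2/2}$ is its own rearrangement. Apply the Rogers–Brascamp–Lieb–Luttinger inequality to
$$\prod_{i=1}^ne^{-|a_i|^2/2}\prod_{j=1}^N\mathbf 1_{[-1,1]^\ell}\Big(\sum_iu_{ji}a_i\Big),$$
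and let $N\to\infty$ by dominated convergence. ∎

### 4.3. From entropy to a density bound

Lemma 10 will give a lower bound for the entropy of $Z$, whereas Lemma 9 needs an upper bound for a density. The next lemma passes from one to the other by discarding a small invariant set.

**Lemma 11.** Let $T$ be an invariant random $n\times\ell$ matrix. Suppose that $Z=Te_1$ has an even, log-concave, upper semicontinuous density $p$ with compact support. Put
$$h=-\int p\log p,\qquad M(T)=\max_{\theta\in S^{\ell-1}}p(T\theta).$$
Then
$$\mathbb P\big(M(T)>e^{-h+16\sqrt\eta\,n}\big)\le e^{-4m}.$$

*Proof.* Put $\beta=\sqrt\eta\le1$.

*Step 1: a moment bound.* This step is the argument of Fradelizi, Madiman and Wang [FMW]. The function $(x,a)\mapsto p(x/a)^a$ is log-concave on $\mathbb R^n\times(0,\infty)$. By Prékopa's theorem, $a\mapsto\log(a^n\int p^a)$ is concave. At $a=1$ it has value $0$ and derivative $n-h$. Since $\beta-\log(1+\beta)\le\beta^2/2$, we get
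$$\int p^{1+\beta}\le e^{-\beta h+n\beta^2/2}.\tag{7}$$

*Step 2: an average over the ball.* The function $V=\log(p(0)/p)$ takes values in $[0,\infty]$ and is nondecreasing along rays. Let $\overline V$ be the average of $V(Tw)$ over $w\in B_2^\ell$. Jensen's inequality, invariance and log-concavity give
$$\mathbb Ee^{\overline V/2}\le\mathbb Ee^{V(Z)/2}=\int\sqrt{p(0)p(x)}\,dx\le\int p(x/2)\,dx=2^n.$$
In particular, $\overline V<\infty$ almost surely. Since $2\beta\varepsilon\le1$, Jensen's inequality also gives
$$\mathbb Ee^{\beta\varepsilon\overline V}\le2^{2\beta\varepsilon n}\le e^{2m}.\tag{8}$$

*Step 3: the maximum.* Let $\theta$ attain the maximum $M=M(T)$. By log-concavity and $M\le p(0)$, every $w\in B_2^\ell$ satisfies
$$p\big(T((1-\varepsilon)\theta+\varepsilon w)\big)\ge M^{1-\varepsilon}p(Tw)^\varepsilon\ge Me^{-\varepsilon V(Tw)}.$$
The ball $(1-\varepsilon)\theta+\varepsilon B_2^\ell$ lies in the shell $\mathcal S=\{y:1-2\varepsilon\le|y|\le1\}$. Raise the last inequality to the power $\beta$, average over $w$, and apply Jensen's inequality:
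$$M^\beta e^{-\beta\varepsilon\overline V}\le\frac1{\omega_\ell\varepsilon^\ell}\int_{\mathcal S}p(Ty)^\beta\,dy.$$
For $y\in\mathcal S$ and $r=|y|$ we have $p(x)\le p(rx)$, so
$$\mathbb E\,p(Ty)^\beta=\int p(rx)^\beta p(x)\,dx\le r^{-n}\int p^{1+\beta}.$$
Since $\varepsilon\le1/4$, we have $r^{-n}\le(1-2\varepsilon)^{-n}\le e^{4m}$. Together with (7), this yields
$$\mathbb E\big[M^\beta e^{-\beta\varepsilon\overline V}\big]\le\varepsilon^{-m}e^{4m-\beta h+n\beta^2/2}.\tag{9}$$

By (8), (9) and the Cauchy–Schwarz inequality,
$$\Big(\mathbb E\big[(e^hM)^{\beta/2}\big]\Big)^2\le\exp\Big(m\log\frac nm+6m+\frac{\eta n}2\Big)\le e^{8\eta n}.$$
Markov's inequality now gives
$$\mathbb P(e^hM>e^{16\beta n})\le e^{4\eta n-8\eta n}\le e^{-4m}.\qquad∎$$

### 4.4. Proof of Proposition 8

*Position of $K$.* Let $\mathcal E$ be Pisier's ellipsoid and let $t=c_0/\varepsilon$. Both $N(K,t\mathcal E)$ and $N(\mathcal E,tK)$ are then at most $e^m$. By the linear invariance of $\Lambda$, we may assume that $t\mathcal E=\sqrt{2m}\,B_2^n$.

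The first covering bound and Anderson's inequality give $|K|\le e^m|K\cap\sqrt{2m}B_2^n|$. Hence
$$\int_Ke^{-|x|^2/2}dx\ge e^{-2m}|K|.\tag{10}$$
Since $\sqrt{2n}B_2^n=\varepsilon^{-1/2}t\mathcal E$, the second covering bound gives
$$N(\sqrt{2n}B_2^n,sK)\le e^m,\qquad s:=\varepsilon^{-1/2}t^2=c_0^2(n/m)^{5/2}.\tag{11}$$

*The random matrix.* Let $T$ have density $J^{-1}e^{-\|T\|_{HS}^2/2}\mathbf 1_{\mathcal D}(T)$, where $J$ is the normalizing integral. Then $T$ is invariant. The marginal density $p$ of $Z=Te_1$ is even and compactly supported. It is log-concave by Prékopa's theorem, and upper semicontinuous by Fatou's lemma, since $\mathcal D$ is compact. In the notation of Lemma 11, let
$$\Omega=\{T:M(T)\le e^{-h+16\sqrt\eta\,n}\}.$$
This is an invariant Borel set with $\mathbb P(T\notin\Omega)\le e^{-4m}$. We now check the hypotheses of Lemma 9.

*Hypothesis 1* holds with $v=v_\ell$, by the definition of $\mathcal D$.

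*Hypothesis 2.* The density of $T$ is at most $1/J$, so its entropy is at least $\log J$. Each of its $\ell$ columns has entropy $h$. Subadditivity, Lemma 10 and (10) give
$$h\ge\frac1\ell\log J\ge\log|K|-2m.$$
Since $m\le\sqrt\eta\,n$, on the event $T\in\Omega$ we have
$$p(Z)\le M(T)\le b^n/|K|,\qquad b:=e^{18\sqrt\eta}.$$
Therefore
$$\mathbb P(T\in\Omega,\ Z\in A)\le\int_{A\cap\{p\le b^n/|K|\}}p\le b^n|A|/|K|.$$

*Hypothesis 3.* Conditioning a standard Gaussian vector on a star-shaped set can only decrease its conditional second moment on each ray. Before conditioning, this moment is the same on all rays. Hence $\mathbb E\|T\|_{HS}^2\le n\ell$, and by invariance $\mathbb E|Z|^2\le n$. So $\mathbb P(|Z|\le\sqrt{2n})\ge1/2$.

By (11) and Anderson's inequality, $\mathbb P(Z\in sK)\ge\frac12e^{-m}$. Thus
$$\mathbb P(T\in\Omega,\ Z\in sK)\ge\tfrac12e^{-m}-e^{-4m}\ge\tfrac14e^{-m}=:\kappa.$$

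*Conclusion.* Apply Lemma 9, using $b\le e^{18}$ and $\binom{n-1}{m-1}\le(en/m)^m$:
$$\Lambda(K)\le4me^m\Big(\frac{en}m\Big)^m\Big(e^{18}c_0^2\Big(\frac nm\Big)^{5/2}\Big)^{m-1}(1+bv_\ell)^k\le e^{C\eta n}\,b^k(1+v_\ell)^k.$$
Since $k\ge3n/4$ and $\eta\le\sqrt\eta$, taking $k$th roots proves the proposition. ∎

## 5. Proofs of the theorems

By Lemma 5 and Proposition 6,
$$\mathcal C_{n,m}^{1/k}=\sup_K\Lambda(K)^{1/k}=\sup_Kd_m(K).\tag{12}$$
By Stirling's formula,
$$v_\ell=\frac2{\sqrt\pi}\,\Gamma(1+\ell/2)^{1/\ell}=(1+o(1))\sqrt{\frac{2\ell}{\pi e}}\qquad(\ell\to\infty).\tag{13}$$

**Theorems 1, 2 and 4.** For $m\ge3$, Proposition 7 gives
$$d_m(Q)\ge\sqrt{\frac{2m}{\pi e}}\,\max\Big\{\frac1{\sqrt2},\Big(\frac mn\Big)^{m/(2k)}\Big\}.$$
This also holds for $m\le2$, because the right side is then less than $1$. The first term of the maximum gives the lower bounds in Theorems 1 and 4. If $m\le n/4$, the second term is at least $e^{-\eta}$, which gives the lower bound in Theorem 2.

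The upper bound in Theorem 2 follows from Proposition 8 and (12). If $m/n\to0$ then $\eta\to0$, so (13) gives the asymptotic formula.

For the upper bounds in Theorems 1 and 4 there are three cases.

* If $m=1$, then $F\preceq G$ means $\widetilde F\le\widetilde G$, so $\Lambda(K)=1$.
* If $2\le m\le n/4$, use Proposition 8, (13) and $\eta\le1$.
* If $m>n/4$, use John's theorem. Up to a linear map, $K\subset B_2^n\subset\sqrt nK$, and $B_2^n\in\mathcal{BP}_k^n$. Hence $d_m(K)\le\sqrt n\le2\sqrt m$. ∎

**Theorem 3.** Fix $m\ge4$ and let $n\to\infty$. Then $k/n\to1$, $\eta\to0$ and $\Sigma^{1/n}\to1$. Propositions 7 and 8, with (12), give the bounds on the lower and upper limits.

It remains to check the strict inequality. For $m\ge5$ it follows from $2m>\pi e$. For $m=4$ it follows from
$$\sqrt{8/(\pi e)}>0.967>0.955>q(2).\qquad∎$$

**Remarks.** The main theorem of [GHS] extends the two-density theorem of [Zv] to codimension $k$, with constant $d_m(M)^k$ for an auxiliary star body $M$. When $M$ is convex, Theorem 4 bounds this constant by $(C\sqrt m)^k$, in place of the bound $n^{k/2}$ given there.

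We do not determine the leading constant when $m$ is proportional to $n$, or the exact exponential rate for fixed $m\ge4$.
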